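\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VP}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the sharp volume product bounds for three dimensional
convex bodies with discrete symmetries}
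\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iriyeh and Shibata found the minimum of the volume product, and the minimizers,
among the convex bodies in $\R^3$ invariant under one of the groups $T$, $O$, $I$,
$C_{\ell h}$, $D_\ell$ $(\ell\geq3)$.
We give a short elementary proof of their theorem, including the equality conditions.
For the first three groups it uses only the boundary points on the rotation axes,
and for the two infinite families it uses mixed areas of horizontal slices.
\end{abstract}

\section{Introduction and main result}

\subsection{Mahler's conjecture and bodies with symmetries}

By a \emph{convex body} we mean a compact convex subset of $\R^n$ having interior points.
We write $|K|$ for the volume and $o$ for the origin.
If $o\in\interior K$, the \emph{polar} of $K$ is
$K^\circ=\{\vy;\ \vx\cdot\vy\leq1 \text{ for all } \vx\in K\}$.
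The \emph{volume product} is
\begin{equation*}
\VP(K):=\min_{\vz\in\interior K}|K|\,|(K-\vz)^\circ|,
\end{equation*}
and the minimizing point $\vz$ is unique (see \cite[p.\,546]{Sc}).
For a finite group $G\subset O(n)$, let $\K^n(G)$ be the class of $G$-invariant convex bodies.
Suppose that $G$ fixes no point other than $o$, as do all the groups in Theorem~\ref{thm:main}.
Then uniqueness forces $\vz=o$ for $K\in\K^n(G)$.
Thus $o\in\interior K$, $\VP(K)=|K|\,|K^\circ|$, and $K^\circ\in\K^n(G)$.

Mahler's conjecture says that $\VP$ is minimized by simplices and, among centrally
symmetric bodies, by cubes.
Mahler \cite{Ma} settled the planar case.
In $\R^3$ the symmetric case is due to Iriyeh and Shibata \cite{IS1} (see also \cite{FHMRZ}),
and the general case to Chen, Li, Xi and Xu \cite{CLXX}.
Proofs in every dimension have recently been announced in \cite{OA1,OA2}.

Each class $\K^n(G)$ poses its own minimization problem.
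Saint-Raymond \cite{SR} and Meyer \cite{Me} solved it for unconditional bodies.
Barthe and Fradelizi \cite{BF} treated reflection groups, among them the full symmetry groups
of regular polytopes and regular prisms.
Planar rotation groups were treated in \cite{BMMR}.
Iriyeh and Shibata \cite{IS2,IS3,IS4} then dealt with groups in dimension three and higher
that are not generated by reflections.
Our subject is the main theorem of \cite{IS2}.

\subsection{The three dimensional result}

Fix a regular tetrahedron, octahedron and icosahedron centered at $o$,
and let $T$, $O$, $I\subset SO(3)$ be their rotation groups.
Let $R(\theta)$ be the rotation by $\theta$ about the $z$-axis, and put
\begin{gather*}
R_\ell:=R(2\pi/\ell),\qquad H:=\diag(1,1,-1),\qquad J:=\diag(1,-1,-1),\\
C_{\ell h}:=\langle R_\ell,H\rangle,\qquad D_\ell:=\langle R_\ell,J\rangle .
\end{gather*}
Let $P_\ell$ be the prism with vertices $R_\ell^k(1,0,\pm1)$, $0\leq k<\ell$.

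\begin{theorem}[{\cite[Theorem 1.5]{IS2}}]
\label{thm:main}
\leavevmode
\begin{enumerate}[\upshape (A)]
\item
Let $P$ be the regular tetrahedron, octahedron or icosahedron, and let $G=T$, $O$ or $I$
accordingly.
Every $K\in\K^3(G)$ satisfies $\VP(K)\geq\VP(P)$.
Equality occurs exactly for the dilates of $P$ and $P^\circ$.
\item
Let $\ell\geq3$ and $G=C_{\ell h}$ or $D_\ell$. Every $K\in\K^3(G)$ satisfies
\begin{equation*}
\VP(K)\geq\VP(P_\ell)=\frac43\,\ell^2\sin^2\frac{\pi}{\ell}.
\end{equation*}
Equality occurs exactly for the images of $P_\ell$ and $P_\ell^\circ$ under the maps
$R(\theta)\diag(\lambda,\lambda,\mu)$ with $\lambda,\mu>0$, where $\theta$ is arbitrary
for $C_{\ell h}$ and $\theta\in\{0,\pi/\ell\}$ for $D_\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $D_\ell$, the statement in the July 2020 version of \cite{IS2} lists only $\theta=0$.
The value $\pi/\ell$ has to be added, since $R(\pi/\ell)P_\ell$ is also $D_\ell$-invariant.
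This prism does appear in the case analysis of \cite[Section 5.3]{IS2}.
\end{remark}

The cases $T$ and $C_{4h}$ can be deduced from \cite{CLXX} and \cite{IS1}, respectively.
For each of the other groups, the bound is larger than the one that Mahler's conjecture
provides on $\K^3(G)$.

\subsection{Method and organization}

The proof in \cite{IS2} approximates $K$ by smooth, strongly convex invariant bodies
and carries curves from $\partial K$ to $\partial K^\circ$ by the gradient of the gauge.
It applies the signed volume estimate of \cite{IS1} to these curves and evaluates
the resulting line integrals group by group.
The equality conditions need a further limiting argument and case analysis.

We use none of these steps, and work with $K$ itself throughout.
For (A), the boundary points of $K$ on the three kinds of rotation half-axes lie at distances
$r_0,r_1,r_2$ from $o$.
They span a star-shaped polyhedron in $K$ of volume $\omega r_0r_1r_2$, where $\omega$ depends
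only on $P$.
Polarity inverts each $r_i$, and so $\VP(K)\geq\omega^2$.
For (B), convexity bounds $|K|$ from below by mixed areas of horizontal slices,
and this reduces the problem to concave functions of one variable.
Besides the uniqueness of $\vz$ quoted above, we need only elementary facts on polarity,
regular polyhedra and planar mixed area.

Several ideas are borrowed.
Polyhedra built from simplices indexed by flags, and the cancellation of radial factors
between such a polyhedron and its dual counterpart, come from the work of Nazarov, Petrov,
Ryabogin and Zvavitch on local minimality \cite[Lemma 7]{NPRZ}; see also \cite{KR}.
Our observation is that rotational symmetry places these polyhedra inside $K$ and $K^\circ$
with no assumption that $K$ is near $P$.
The pairing of test points in Lemma~\ref{lem:pair} is Meyer's device \cite{Me}, which also
underlies \cite{BF,IS2}.
Polar pairs of concave functions were applied to volume products by Meyer and Reisner \cite{MR}.
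Lemma~\ref{lem:slice} is a form of the classical monotonicity of mixed volumes.
It replaces the signed volume estimate, and leads to a two-term bound analogous to the one in
\cite[Section 4.4]{IS2}.

Sections~\ref{sec:2} and \ref{sec:3} contain the lemmas in dimensions two and three.
The inequalities are proved in Section~\ref{sec:4} and the equality conditions in
Section~\ref{sec:5}.
Of the lemmas, part (A) uses only Lemma~\ref{lem:axis}.

\section{The two dimensional case}
\label{sec:2}

For a compact convex set $K\ni o$ in any dimension, put
\begin{equation*}
h_K(\vu):=\max_{\vx\in K}\vx\cdot\vu,\qquad
\rho_K(\vu):=\max\{\lambda\geq0;\ \lambda\vu\in K\}.
\end{equation*}
If $o\in\interior K$, then $\rho_{K^\circ}=1/h_K$ and $h_{K^\circ}=1/\rho_K$.
We shall often use that a closed subset of a convex body with the same volume is the whole body.

\subsection{Sets with a cyclic symmetry}

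The \emph{mixed area} of nonempty compact convex sets $M,N\subset\R^2$ is defined by
\begin{equation*}
|\lambda M+\mu N|=\lambda^2|M|+2\lambda\mu V(M,N)+\mu^2|N|\qquad(\lambda,\mu\geq0).
\end{equation*}
It is symmetric, continuous and monotone under inclusion, and $V(M,M)=|M|$.
If $M$ is a polygon with side lengths $l_k$ and outer unit normals $\vn_k$, then
$V(M,N)=\frac12\sum_k l_k h_N(\vn_k)$ (see \cite[Section 5.1]{Sc}).

Fix $\ell\geq3$ and put
\begin{equation*}
c:=\ell\sin(\pi/\ell).
\end{equation*}
A planar set is \emph{$\ell$-symmetric} if it is invariant under the rotation by $2\pi/\ell$
about $o$.

\begin{lemma}
\label{lem:mixed}
Let $M,N$ be nonempty $\ell$-symmetric compact convex sets, and let $\va,\vb$ be unit vectors
forming the angle $\pi/\ell$. Then $V(M,N)\geq c\,\rho_M(\va)\,h_N(\vb)$.
\end{lemma}

\begin{proof}
The orbit of $\rho_M(\va)\va$ spans a regular $\ell$-gon in $M$, possibly reduced to $o$.
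Its sides have length $2\rho_M(\va)\sin(\pi/\ell)$, and its normals form the orbit of $\vb$.
Apply monotonicity and the formula for polygons.
\end{proof}

The next lemma is known \cite{BMMR}. We include a proof.

\begin{lemma}
\label{lem:polygon}
An $\ell$-symmetric convex body $M\subset\R^2$ satisfies $|M|\,|M^\circ|\geq c^2$,
with equality if and only if it is a regular $\ell$-gon.
\end{lemma}

\begin{proof}
Let $r$ and $\bar r$ be the least and the greatest distance from $o$ to a point of $\partial M$.
Choose unit vectors $\va,\vb$ forming the angle $\pi/\ell$, with $\bar r\va\in M$.
Joining the points of the orbits of $\bar r\va$ and $r\vb$ alternately gives a star-shaped
polygon $Q\subset M$.
It consists of $2\ell$ triangles of area $\frac12r\bar r\sin(\pi/\ell)$, so $|M|\geq cr\bar r$.
The two distances for $M^\circ$ are $1/\bar r$ and $1/r$, so $|M^\circ|\geq c/(r\bar r)$.
This proves the inequality, and both estimates are exact for a regular $\ell$-gon.

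If $|M|\,|M^\circ|=c^2$, then $M=Q$.
Since $M$ contains the disc of radius $r$ about $o$, both sides of $Q$ at $r\vb$ lie on the
tangent to this disc.
Hence the vertices of $M$ are just the points of the orbit of $\bar r\va$.
\end{proof}

\subsection{Profiles and their polars}

A \emph{profile} is an even, continuous, concave function $f:[-1,1]\to[0,1]$ with $f(0)=1$. Put
\begin{equation*}
B_f:=\{(x,t);\ |t|\leq1,\ |x|\leq f(t)\},\qquad m(f):=2\int_0^1f(t)\,dt\in[1,2].
\end{equation*}
The sets $B_f$ are exactly the convex bodies in $[-1,1]^2$ that contain $(1,0)$ and $(0,1)$
and are symmetric in both axes.
This class is closed under polarity.
Hence $B_f^\circ=B_{f^*}$ for a profile $f^*$, and $f^{**}=f$. Explicitly,
\begin{equation}
\label{eq:star}
f^*(s)=\max\{\mu\geq0;\ \mu f(t)+st\leq1\text{ for all }t\in[-1,1]\}.
\end{equation}

\begin{lemma}
\label{lem:pair}
Let $f$ be a profile and $\lambda,\lambda^*\geq0$.
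If $v\geq s+\lambda f(s)$ and $v^*\geq s+\lambda^*f^*(s)$ for all $s\in[0,1]$,
then $vv^*\geq1+\lambda\lambda^*$.
\end{lemma}

\begin{proof}
The hypotheses say that $(\lambda,1)/v\in B_f^\circ$ and $(\lambda^*,1)/v^*\in B_f$.
The inner product of these two points is at most $1$.
\end{proof}

The following is the planar case of the theorem on unconditional bodies \cite{SR,Me}.

\begin{lemma}
\label{lem:profile}
Every profile satisfies $m(f)\,m(f^*)\geq2$. Equality implies $f\equiv1$ or $f^*\equiv1$.
\end{lemma}

\begin{proof}
The part of $B_f$ in the first quadrant has area $m(f)/2$.
For $s\in[0,1]$ it contains the quadrilateral with vertices $o$, $(1,0)$, $(f(s),s)$, $(0,1)$,
so $m(f)\geq s+f(s)$.
The same holds for $f^*$, and Lemma~\ref{lem:pair} gives the inequality.

Suppose that equality holds, and put $m:=m(f^*)$.
We have $(1,1)/m\in B_f$, as in the proof of Lemma~\ref{lem:pair}.
The quadrilateral with vertices $o$, $(1,0)$, $(1,1)/m$, $(0,1)$ has area $1/m=m(f)/2$,
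so it is the whole part of $B_f$ in the first quadrant.
The corresponding part of $B_{f^*}$ is therefore $\{(y,s)\in[0,1]^2;\ y+s\leq m\}$.
Computing its area, we get $m/2=1-(2-m)^2/2$, so $m\in\{1,2\}$.
Thus $m(f)=2$ or $m(f^*)=2$, which is the claim.
\end{proof}

\section{Preliminaries in dimension three}
\label{sec:3}

\subsection{Rotation axes}

\begin{lemma}
\label{lem:axis}
Let $\vu$ be a unit vector, and let $\Gamma$ be a finite orthogonal group whose fixed point set
is the line $\R\vu$.
If $K$ is a $\Gamma$-invariant convex body with $o\in\interior K$, then
$\rho_K(\vu)=h_K(\vu)=1/\rho_{K^\circ}(\vu)$.
\end{lemma}

\begin{proof}
The average of the orbit of $\vx\in K$ is $(\vx\cdot\vu)\vu$, and it belongs to $K$.
\end{proof}

\subsection{An estimate by slices}

For $K\subset\R^3$, write $K_t:=\{\vx\in\R^2;\ (\vx,t)\in K\}$.

\begin{lemma}
\label{lem:slice}
Let $K\subset\R^3$ be a convex body whose projection to the $z$-axis is $[-1,1]$.
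For every $s\in[0,1]$,
\begin{equation*}
3\int_0^1|K_t|\,dt\geq s|K_0|+2\int_0^1V(K_s,K_t)\,dt .
\end{equation*}
\end{lemma}

\begin{proof}
Put $W:=\int_0^1|K_t|\,dt$, and let $0<\varepsilon<1$.
For $\tau=(1-\varepsilon)t+\varepsilon s$, convexity gives
$K_\tau\supset(1-\varepsilon)K_t+\varepsilon K_s$, and hence
\begin{equation*}
|K_\tau|\geq(1-\varepsilon)^2|K_t|+2\varepsilon(1-\varepsilon)V(K_s,K_t).
\end{equation*}
As $t$ runs over $[0,1]$, the height $\tau$ stays in $[\varepsilon s,1]$, and
$d\tau=(1-\varepsilon)\,dt$. Therefore
\begin{equation*}
W-\int_0^{\varepsilon s}|K_\tau|\,d\tau
\geq(1-\varepsilon)^3W+2\varepsilon(1-\varepsilon)^2\int_0^1V(K_s,K_t)\,dt .
\end{equation*}
Subtract $W$, divide by $\varepsilon$ and let $\varepsilon\to0$, using that the slices vary
continuously on $(-1,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the inequalities}
\label{sec:4}

\subsection{The cases $G=T,O,I$}
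\label{sec:4.1}

\begin{proposition}
\label{prop:A}
For $P$ and $G$ as in Theorem~\ref{thm:main}\,\textup{(A)}, every $K\in\K^3(G)$ satisfies
$\VP(K)\geq\VP(P)$.
\end{proposition}

\begin{proof}
For each vertex, edge or facet $F$ of $P$, let $\vu_F$ be the unit vector pointing to the
centroid of $F$.
The group $G$ is transitive on the faces of each dimension $i\in\{0,1,2\}$, so the number
$r_i=r_i(K):=\rho_K(\vu_F)$ depends only on $i=\dim F$.
Each line $\R\vu_F$ is the axis of a nontrivial rotation in $G$, so Lemma~\ref{lem:axis} gives
\begin{equation*}
r_i(K^\circ)=1/r_i(K).
\end{equation*}
A \emph{flag} is a chain $F_0\subset F_1\subset F_2$ of a vertex, an edge and a facet. Define
\begin{equation*}
S(K):=\bigcup_{\text{flags}}\conv\{o,\ r_0\vu_{F_0},\ r_1\vu_{F_1},\ r_2\vu_{F_2}\}\subset K.
\end{equation*}
These tetrahedra lie in the cones over the triangles of the barycentric subdivision of
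$\partial P$, one in each cone. Hence
\begin{equation*}
|S(K)|=\omega\,r_0r_1r_2,\qquad
\omega:=\frac16\sum_{\text{flags}}|\det(\vu_{F_0},\vu_{F_1},\vu_{F_2})|,
\end{equation*}
and consequently
\begin{equation}
\label{eq:flag}
|K|\,|K^\circ|\geq|S(K)|\,|S(K^\circ)|=\omega^2 .
\end{equation}
For $K=P$ the points $r_i\vu_F$ are the centroids of the faces, so $S(P)=P$.
The face of $P^\circ$ dual to $F$ is invariant under the rotation about $\R\vu_F$, so its
centroid also lies on the ray through $\vu_F$.
Duality takes flags to flags, and thus $S(P^\circ)=P^\circ$ as well.
Therefore $\omega^2=\VP(P)$.
\end{proof}

\begin{remark}
The same proof applies to the rotation group $G$ of any regular polytope $P\subset\R^n$,
$n\geq3$, centered at $o$.
Indeed, the stabilizer of a face $F$ in the full symmetry group is generated by $n-1$
reflections whose mirrors meet in $\R\vu_F$.
As it contains a reflection, $G$ is still transitive on the faces of each dimension.
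The product of two different generators fixes only the intersection of their mirrors, so the
stabilizer of $F$ in $G$ fixes only $\R\vu_F$, and Lemma~\ref{lem:axis} applies.
This recovers the inequalities of \cite{IS3} for the rotation groups of the simplex and the cube.
\end{remark}

\subsection{The cases $G=C_{\ell h},D_\ell$}
\label{sec:4.2}

We identify $\R^2$ with the $xy$-plane and put $\ve:=(0,0,1)$.
For an $\ell$-symmetric convex body $M\subset\R^2$, the polar of the prism $M\times[-1,1]$ is the
bipyramid $\conv(M^\circ\cup\{\pm\ve\})$. Hence
\begin{equation}
\label{eq:prism}
\VP(M\times[-1,1])=\frac43\,|M|\,|M^\circ|.
\end{equation}
In particular, $\VP(P_\ell)=4c^2/3$ by Lemma~\ref{lem:polygon}.

\begin{proposition}
\label{prop:B}
Let $\ell\geq3$ and $G=C_{\ell h}$ or $D_\ell$.
Every $K\in\K^3(G)$ satisfies $\VP(K)\geq4c^2/3$.
\end{proposition}

\begin{proof}
Put $L:=K^\circ$, $\va:=(1,0)$ and $\vb:=(\cos\frac\pi\ell,\sin\frac\pi\ell)$.
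Some element of $G$ reverses $\ve$ and fixes $\va$, namely $H$ or $J$.
Some element reverses $\ve$ and fixes $\vb$, namely $H$ or $R_\ell J$.

The maps $\diag(\lambda,\lambda,\mu)$ with $\lambda,\mu>0$ commute with $G$ and preserve $\VP$.
By the choice of $\mu$, we may assume that $K$ projects onto the interval $[-1,1]$ of the
$z$-axis.
By Lemma~\ref{lem:axis} so does $L$, and $\pm\ve\in K\cap L$.
The factor $\lambda$ multiplies the slices of $K$ by $\lambda$ and those of $L$ by $1/\lambda$,
so we may also assume that $h_{K_0}(\vb)=h_{L_0}(\va)=:p>0$.

The function $t\mapsto h_{K_t}(\vb)$ is nonnegative, concave and continuous, since its graph
bounds the projection of $K$ to the plane spanned by $\vb$ and $\ve$.
It is even because of the symmetry that fixes $\vb$.
The same holds for $t\mapsto h_{L_t}(\va)$.
Hence there are profiles $f$ and $g$ with
\begin{equation*}
h_{K_t}(\vb)=p\,f(t),\qquad h_{L_t}(\va)=p\,g^*(t).
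\end{equation*}
For $\nu\geq0$, the point $\nu\vb+s\ve$ lies in $L$ if and only if $\nu p f(t)+st\leq1$ for all
$t\in[-1,1]$.
By \eqref{eq:star}, and by the same reasoning for $K=L^\circ$,
\begin{equation*}
\rho_{L_s}(\vb)=f^*(s)/p,\qquad \rho_{K_s}(\va)=g(s)/p .
\end{equation*}
All the slices are $\ell$-symmetric, so Lemma~\ref{lem:mixed} yields
\begin{equation}
\label{eq:V}
V(K_s,K_t)\geq c\,f(s)g(t),\qquad V(L_s,L_t)\geq c\,f^*(s)g^*(t).
\end{equation}
In particular, $|K_0|\geq c$ and $|L_0|\geq c$.

Put $v:=3|K|/(2c)$ and $v^*:=3|L|/(2c)$.
By symmetry, the $xy$-plane bisects the volumes of $K$ and $L$.
Inserting \eqref{eq:V} into Lemma~\ref{lem:slice}, we get
\begin{equation}
\label{eq:v}
v\geq s+m(g)f(s),\qquad v^*\geq s+m(g^*)f^*(s)\qquad(0\leq s\leq1).
\end{equation}
Lemmas~\ref{lem:pair} and \ref{lem:profile} now give
\begin{equation}
\label{eq:three}
\frac{9}{4c^2}\,\VP(K)=vv^*\geq1+m(g)\,m(g^*)\geq3,
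\end{equation}
as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the equality conditions}
\label{sec:5}

The bodies listed in Theorem~\ref{thm:main} are $G$-invariant and attain the bounds.
We show that there are no others.
Each list is closed under polarity, so we are free to interchange $K$ and $K^\circ$.

\subsection{The cases $G=T,O,I$}

\begin{proposition}
If equality holds in Proposition~\ref{prop:A}, then $K$ is a dilate of $P$ or $P^\circ$.
\end{proposition}

\begin{proof}
By \eqref{eq:flag}, we have $K=S(K)$ and $K^\circ=S(K^\circ)$.
The minimum or the maximum of $r_0,r_1,r_2$ is attained at an index $j\in\{0,2\}$.
Passing to $K^\circ$ if necessary, we may assume that $r_j$ is the minimum.
Then $K^\circ=S(K^\circ)$ lies in the ball of radius $1/r_j$ about $o$,
so $K$ contains the ball of radius $r_j$.

Fix a flag.
Since $K=S(K)$, the triangle with vertices $r_i\vu_{F_i}$ lies in $\partial K$, and hence in a
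supporting plane of $K$.
This plane passes through the point $r_j\vu_{F_j}$ of the inscribed ball, so it is tangent to the
ball there. Thus
\begin{equation}
\label{eq:ratio}
r_i\,(\vu_{F_i}\cdot\vu_{F_j})=r_j\qquad(i=0,1,2).
\end{equation}
For a given $j$, these equations determine $r_0:r_1:r_2$, and so they determine $K=S(K)$ up to
dilation.
The body $P=S(P)$ satisfies \eqref{eq:ratio} with $j=2$, because its triangle lies in the facet
$F_2$, which is perpendicular to $\vu_{F_2}$.
The body $P^\circ=S(P^\circ)$ satisfies it with $j=0$, because its triangle lies in the facet dual
to the vertex $F_0$.
\end{proof}

\subsection{The cases $G=C_{\ell h},D_\ell$}

\begin{proposition}
If equality holds in Proposition~\ref{prop:B}, then $K$ or $K^\circ$ equals
$R(\theta)\diag(\lambda,\lambda,\mu)P_\ell$ for some $\theta\in\R$ and $\lambda,\mu>0$.
For $G=D_\ell$, one can take $\theta\in\{0,\pi/\ell\}$.
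\end{proposition}

\begin{proof}
We keep the normalization and notation of Section~\ref{sec:4.2}.
By \eqref{eq:three} and Lemma~\ref{lem:profile}, we have $g\equiv1$ or $g^*\equiv1$.
Relations \eqref{eq:V}--\eqref{eq:three} are unchanged when $(K,v,f,g)$ and $(L,v^*,f^*,g^*)$
are interchanged, so we may assume that $g\equiv1$.

Since the mixed area is symmetric, \eqref{eq:V} and therefore \eqref{eq:v} also hold with
$f$ and $g$ interchanged:
\begin{equation*}
v\geq s+m(f)g(s),\qquad v^*\geq s+m(f^*)g^*(s).
\end{equation*}
Take $s=1$ in the first inequality and $s=0$ in the second. Then
\begin{equation*}
3=vv^*\geq(1+m(f))\,v^*\geq v^*+m(f)\,m(f^*)\geq v^*+2 .
\end{equation*}
Hence $v^*\leq1$, which gives $|L|\leq\frac23c\leq\frac23|L_0|$.
But $L$ contains the bipyramid $\conv(L_0\cup\{\pm\ve\})$, whose volume is $\frac23|L_0|$.
So $L$ is this bipyramid, and $K=M\times[-1,1]$ with $M=(L_0)^\circ$.
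By \eqref{eq:prism} and Lemma~\ref{lem:polygon}, $M$ is a regular $\ell$-gon centered at $o$.

Let $\theta+2k\pi/\ell$ be the polar angles of its vertices, with $0\leq\theta<2\pi/\ell$.
If $G=D_\ell$, invariance under $J$ gives $-\theta\equiv\theta\pmod{2\pi/\ell}$,
so $\theta\in\{0,\pi/\ell\}$.
\end{proof}

\end{document}
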